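\documentclass[aps,prd,amsmath,amssymb,nofootinbib,onecolumn,10pt]{revtex4-1}
\usepackage[english]{babel}
\usepackage{hyperref}

\begin{document}

\title{Optimal thermodynamic limits on the phantom behavior of cosmological systems with constant pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far dissipation can take a fluid with constant equilibrium pressure away from the $\Lambda$CDM model.
The fluid may have any finite number of internal variables and any kinetics obeying the second law, and its sound speed
is bounded by a constant $c$. We first obtain the largest entropy that such a fluid can have at given density and bulk
pressure, arbitrarily far from equilibrium. It follows that the whole dark sector is never phantom, and that if the
entropy is concave, as for a stable reacting mixture, the degeneracy with $\Lambda$CDM is not broken at all. In the
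general case the dark energy obtained by decomposing the fluid can be phantom, but
$-(\rho_{de}+P)/\rho_{dm}\le\epsilon+c^2\ln[1+|P|/c^2(\rho+P)]$, where $\epsilon$ is the fraction of the initial energy
stored out of equilibrium. We give the optimal form of this inequality, and we construct causal fluids realizing every
expansion history that satisfies it strictly. A best fit to DESI data requires $\epsilon>5.4\%$ for a cold fluid, or
$c>0.13$ for one that starts in equilibrium. Finally, we bound from below the sound horizon of linear perturbations in
terms of the apparent phantom behavior and of the scale dependence of the transfer function.
\end{abstract}

\maketitle

\section{Introduction}

Gravity responds to the total stress-energy tensor of the dark sector, and so it cannot tell how this sector is divided
into dark matter and dark energy \cite{Kunz}. This \emph{dark degeneracy} allows one to replace both species by a single
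\emph{dark fluid} of constant negative pressure, which clusters like dust and reproduces the $\Lambda$CDM model
\cite{HuEisenstein,AvilesCervantes,LuongoQuevedo}. Aviles, Cruz, Klapp and Luongo \cite{ACKL} found the fundamental
equation of such a fluid and then added a bulk viscous pressure $\pi$. Treating $\pi$ as a negative but otherwise free
function of the scale factor, they showed by examples that the degeneracy with $\Lambda$CDM can be broken, that the fluid
can become phantom, and that its decomposition can give a phantom dark energy while the total is non-phantom.

The last possibility has become important since the DESI measurements, which favor a dark energy with $w<-1$ in the past
\cite{DESI}. It is well understood that this behavior may be only apparent \cite{Das,CaldwellLinder,Beltran}. Kou and
Lewis \cite{KouLewis} showed that a unified fluid with prescribed pressure and null sound speed fits the data nearly as
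well as a phantom dark energy. Sapone and Arratia \cite{Sapone} showed that, if dark matter exchanges energy with a
non-phantom dark energy, it must lose at least $5$--$7\%$ of its mass, and they deduced a minimum coupling for
quintessence. Their argument needs a physical splitting into two components, which a unified fluid does not have.

The theory of relativistic dissipation has also advanced beyond the Eckart \cite{Eckart} and M\"uller-Israel-Stewart (MIS)
\cite{Muller,IsraelStewart} formulations. Non-linear causality conditions are known \cite{BDN}, bulk viscosity has been
described in general by means of internal variables \cite{GAH,GavassinoNoronha}, and Gavassino \cite{Gavassino} has built
polytropic models that obey causality, the second law and the dominant energy condition in all states. In cosmology,
particular MIS unified models were found to need a very small viscous sound speed, $c_b^2\lesssim10^{-8}$
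\cite{Piattella}. To our knowledge, it has not been determined which functions $\pi(a)$ can come from a causal
thermodynamical system with constant equilibrium pressure, nor how much apparent phantom behavior a given sound speed
allows.

In this paper we answer both questions without choosing a transport equation. Our main result is an optimal inequality
between the apparent phantom behavior, the sound speed and the energy initially stored out of equilibrium,
Eq.~(\ref{main}), together with its converse. The idea is that an element of the fluid could always be compressed again,
and that this cannot leave it with less than its equilibrium energy. This is the Kelvin-Planck principle, also known as
passivity \cite{Pusz}. We combine it with a comparison against the stiffest allowed equation of state, a method that we
borrow from neutron star physics \cite{Rhoades,Komoltsev}. For perturbations we use the analyticity in the wavenumber that
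follows from a finite propagation speed, in the spirit of \cite{Heller,Hui}.

In Sec.~\ref{sec:review} we recall the dark fluid and its decomposition. In Sec.~\ref{sec:thermo} we state our hypotheses
and derive the bound on the entropy. In Sec.~\ref{sec:background} we apply it to the background and prove that it is
optimal. Sec.~\ref{sec:inhom} deals with collapse and with linear perturbations, and Sec.~\ref{sec:final} contains our
conclusions. The Appendix presents the MIS theory that saturates the bounds. The speed of light is set to one, and the
letter $c$ always denotes a bound on the sound speed.

\section{The dark fluid and its apparent dark energy}\label{sec:review}

Let $n=1/v$ be the density of constituents, and let $e=\rho v$ and $s$ be the energy and entropy per constituent. It was
shown in \cite{ACKL} that the equilibrium pressure equals a constant $P_0$ if and only if $s$ depends only on
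\begin{equation}
 x\equiv e+P_0v .
\end{equation}
We write this fundamental equation as $x=h(s)$, where $h$ is the equilibrium enthalpy per constituent, and we assume
$h>0$ and $h'>0$. Thus $\rho=-P_0+nh(s)$ in equilibrium. Positivity of $\rho$ at large volumes requires $P_0\le0$, which
we assume throughout.

Out of equilibrium the total pressure is $P=P_0+\pi$. In a Friedmann-Robertson-Walker (FRW) universe we set $v=a^3$, and
\begin{equation}\label{continuity}
 \dot\rho+3H(\rho+P)=0 .
\end{equation}
Let $t_*$ be an early time and $m\equiv x(t_*)$. As in \cite{ACKL}, we decompose the fluid as
\begin{equation}
 \rho_{dm}=mn,\qquad \rho_{de}=\rho-\rho_{dm},\qquad P=w\rho_{de} .
\end{equation}
This is the decomposition made by an observer who calibrates dark matter with the microwave background, up to a negligible
relative correction of order $\rho_{de}/\rho_{dm}$ at recombination. It is convenient to introduce
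\begin{equation}\label{Dr}
 D\equiv-\frac{\rho_{de}+P}{\rho_{dm}}=1-\frac{\rho+P}{\rho_{dm}},\qquad r\equiv-\frac{P}{\rho+P}.
\end{equation}
The dark energy is phantom when $D>0$, and the whole fluid is phantom when $D>1$. We call $D$ the \emph{phantom deficit}.
It coincides with the minimum mass loss of \cite{Sapone}.

\section{Constant pressure systems out of equilibrium}\label{sec:thermo}

We describe dissipation by a finite set of internal variables $\xi$ \cite{GAH,GavassinoNoronha}. The fluid is specified by
a smooth function $e(v,s,\xi)$, with $0<v<\infty$ and $(s,\xi)$ in a fixed open set, and by smooth rates $W(v,s,\xi)$. We
define $P=-e_v$ and $T=e_s>0$, where subscripts denote partial derivatives. The equations of motion are
\begin{equation}\label{eom}
 \nabla_\mu\big[(\rho+P)u^\mu u^\nu+Pg^{\mu\nu}\big]=0,\qquad \nabla_\mu(nu^\mu)=0,\qquad \dot\xi=W,
\end{equation}
where a dot stands for $u^\mu\nabla_\mu$. They imply $\dot e=-P\dot v$, and hence $T\dot s=-e_\xi\cdot W$. The bulk pressure
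and the enthalpy per constituent are
\begin{equation}
 \pi=-x_v,\qquad E\equiv(\rho+P)v=x-vx_v .
\end{equation}
We make three hypotheses.
\begin{enumerate}
\item[(i)] \emph{Stable equilibrium with constant pressure.} In every state $x(v,s,\xi)\ge h(s)$. For each $(v,s)$
equality holds for some $\xi$, and such states are called equilibria.
\item[(ii)] \emph{Second law.} In every state $e_\xi\cdot W\le0$, and $W=0$ in equilibrium.
\item[(iii)] \emph{Bounded sound speed.} In every state $v^2e_{vv}=c_\infty^2E$ with $0\le c_\infty^2\le c^2$, where
$0<c\le1$ is a constant.
\end{enumerate}
Hypothesis (i) says that, at fixed energy and volume, the entropy is largest in equilibrium, where it takes the value found
in \cite{ACKL}. Since $x-h$ is minimal there, equilibria have $\pi=0$. In (iii),
$c_\infty^2=(\partial P/\partial\rho)_{s,\xi}$ is the square of the high frequency sound speed, which is the characteristic
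speed of Eqs.~(\ref{eom}). Causality corresponds to $c=1$. We refer to a line of constant $(s,\xi)$ as a \emph{frozen
adiabat}. Nothing is assumed about relaxation times or about the size of $\pi$. The Eckart theory and other first order
theories are not of the form (\ref{eom}), and they are not covered.

\subsection{The maximal entropy}

Along a frozen adiabat we have
\begin{equation}\label{frozen}
 E_v=-c_\infty^2\frac{E}{v},\qquad \Big(\frac{x}{v}\Big)_v=-\frac{E}{v^2}.
\end{equation}
By the first equation, $E$ either vanishes identically or keeps its sign. If $E\le0$, the second equation shows that $x/v$
does not decrease with $v$. Then $x\to0$ as $v\to0$, which contradicts (i). Therefore $E>0$ in every state.

Fix now a state of volume $v$, and move along its frozen adiabat to the volume $v/\Delta$, with $\Delta>0$. The first of
Eqs.~(\ref{frozen}) gives $E(y)\le E(v)(v/y)^{c^2}$ for $y<v$, and the opposite inequality for $y>v$. In both cases,
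integration of the second equation yields
\begin{equation}\label{compare}
 \frac{x(v/\Delta)}{v/\Delta}=\frac{x(v)}{v}+\int_{v/\Delta}^{v}\frac{E(y)}{y^2}\,dy
 \le\rho+P_0+(\rho+P)\,\frac{\Delta^{1+c^2}-1}{1+c^2}.
\end{equation}
By (i), the left hand side is at least $nh(s)\Delta$. With the definitions
\begin{equation}
 q\equiv\frac{c^2}{1+c^2},\qquad \mathcal A\equiv\rho+P_0+\pi,\qquad \mathcal B\equiv\rho+P_0-\frac{\pi}{c^2},
\end{equation}
for which $\rho+P_0=(1-q)\mathcal A+q\mathcal B$, we obtain
\begin{equation}\label{family}
 nh(s)\le(1-q)\,\mathcal A\,\Delta^{c^2}+q\,\mathcal B\,\Delta^{-1}\qquad\text{for all }\Delta>0 .
\end{equation}
We already know that $\mathcal A=nE>0$, and the limit $\Delta\to0$ forces $\mathcal B>0$. The right hand side is smallest
at $\Delta^{1+c^2}=\mathcal B/\mathcal A$, where it equals $\mathcal A^{1-q}\mathcal B^q$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Every state of a fluid obeying (i) and (iii) has $\mathcal A>0$, $\mathcal B>0$ and}
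\begin{equation}\label{entropybound}
 h(s)\le\mathcal M_c\equiv\frac1n\,\big(\rho+P_0+\pi\big)^{1-q}\Big(\rho+P_0-\frac{\pi}{c^2}\Big)^{q}.
\end{equation}

\medskip
This extends the fundamental equation of \cite{ACKL} to non-equilibrium states: the arithmetic mean of $\mathcal A$ and
$\mathcal B$ is replaced by their geometric mean. The bound is optimal, since the fluid of the Appendix satisfies it with
equality in all its states. For $c=1$ it reads $(\rho+P_0)^2-\pi^2\ge n^2h^2$. For small $\pi$ we have
$n\mathcal M_c\simeq\rho+P_0-\pi^2/[2c^2(\rho+P_0)]$, which gives the usual causality restriction on the quadratic term of
the MIS entropy. Only the inequality in (i) was used. Thus Result 1 with $P_0=0$ holds for any fluid whose energy per
constituent is at least $h(s)$, whatever its equilibrium pressure.

\subsection{The case of concave entropy}

For a stable reacting mixture, where $\xi$ lists the particle fractions, one usually requires more than (i). The entropy
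should be a concave function of $(e,v,\xi)$, with $\xi$ in an open convex set $\Xi$. Then $x$ is convex in $(v,\xi)$ at
fixed $s$, and we now show that this leaves no room for viscosity.

Fix $s$. Since $E>0$, the positive function $x/v$ decreases along each frozen adiabat to a limit $\lambda(\xi)\ge0$. A
standard argument of convex analysis \cite{Rockafellar} shows that this limit does not depend on $\xi$. Given
$\xi,\xi'\in\Xi$, write $\xi=\theta\xi'+(1-\theta)\xi''$ with $0<\theta<1$ and $\xi''\in\Xi$. Then
\begin{equation}
 x\big(\theta V+(1-\theta)v_0,\xi\big)\le\theta\,x(V,\xi')+(1-\theta)\,x(v_0,\xi'') .
\end{equation}
Dividing by $\theta V$ and letting $V\to\infty$, we get $\lambda(\xi)\le\lambda(\xi')$, and equality follows by symmetry.
On the adiabat through an equilibrium of volume $v_1$ we have $\lambda\le h(s)/v_1$. As $v_1$ is arbitrarily large,
$\lambda=0$. A convex function of $v$ with $x/v\to0$ cannot increase, and so $\pi=-x_v\ge0$ in every state.

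If an element starts in equilibrium with entropy $s_*$ and expands, then $\dot x=-\pi\dot v\le0$, whereas
$x\ge h(s)\ge h(s_*)$ by (i) and (ii). Hence $x=h(s)=h(s_*)$ at all times. Moreover, $x_v\le0$ and (i) show that an
equilibrium remains one when $v$ is increased at fixed $(s,\xi)$. If the equilibrium value of $\xi$ is unique, it is
therefore independent of $v$. Since $W$ vanishes there, constant $s$ and $\xi$ solve the rate equations for any motion.

\medskip\noindent\textbf{Result 2.} \emph{If (i)--(iii) hold and the entropy is concave, then $\pi\ge0$ in every state. A
fluid that starts in equilibrium and expands has $\pi=0$ and produces no entropy. If the equilibrium is unique for each
$(v,s)$, the same is true for arbitrary smooth motions in any space-time, so that the fluid is exactly dust plus a
cosmological constant.}

\medskip
The breaking of the degeneracy proposed in \cite{ACKL} thus needs an entropy that is maximal at equilibrium but not
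globally concave. We do not assume concavity in the rest of the paper.

\section{Entropy production and background Cosmology}\label{sec:background}

\subsection{Phantom behavior of the whole dark sector}

Result 1 gives $\rho+P>0$ and $\pi<c^2(\rho+P_0)\le\rho+P_0$. The second inequality implies $\rho-P>-2P_0\ge0$. Hence the
dominant energy condition holds in every state, with no assumption of symmetry. By Eq.~(\ref{continuity}), $\rho$ decreases
in an expanding FRW universe, and the dark fluid can produce neither a Big Rip nor a Little Rip. The solutions of
\cite{ACKL} in which the total density grows satisfy $\pi<0$, but they are not solutions of any fluid obeying (i) and
(iii).

\subsection{Phantom behavior of the apparent dark energy}

Let $s_*$ be the entropy at $t_*$, and define
\begin{equation}
 \epsilon\equiv1-\frac{h(s_*)}{m},\qquad 0\le\epsilon<1 .
\end{equation}
The quantity $\epsilon m$ is the work per constituent that a reversible relaxation at fixed volume would deliver at $t_*$.
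It vanishes exactly when the fluid starts in equilibrium. The second law gives $h(s)\ge(1-\epsilon)m$ at all later times,
so that
\begin{equation}\label{history}
 \mathcal M_c(a)\ge(1-\epsilon)\,m\qquad\text{for all }a\ge a_* .
\end{equation}
The constant $P_0$ is not known separately from $\pi$, but it can be eliminated. Indeed $\mathcal A=(1-D)\rho_{dm}$, and
$P_0\le0$ gives
\begin{equation}\label{Bbound}
 \mathcal B=\rho-\frac{P}{c^2}+\frac{P_0}{q}\le\mathcal A\Big(1+\frac rq\Big).
\end{equation}
Substituting in Eq.~(\ref{history}), we reach our main inequality.

\medskip\noindent\textbf{Result 3.} \emph{For every fluid obeying (i)--(iii), and at every $a\ge a_*$,}
\begin{equation}\label{main}
 1-\epsilon\le(1-D)\Big(1+\frac rq\Big)^{q},\qquad q=\frac{c^2}{1+c^2}.
\end{equation}

\medskip
For $r>0$ the function $q\ln(1+r/q)$ increases with $q$ and vanishes as $q\to0$. Using $e^{-y}\ge1-y$ and $q<c^2$, we
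obtain the simpler form
\begin{equation}\label{simple}
 D\le\epsilon+c^2\ln\Big(1+\frac{r}{c^2}\Big).
\end{equation}
A phantom deficit therefore requires either energy stored from the beginning or stiffness. A fluid with $c_\infty=0$ in all
states obeys (iii) for every $c$, and so it has $D\le\epsilon$. This has the form of the mass loss bound of \cite{Sapone},
although we have not split the fluid into physical components. If in addition it starts in equilibrium, its dark energy is
never phantom.

For $r>0$ the ceiling on the sound speed is needed only on a finite part of one frozen adiabat. In fact,
Eq.~(\ref{main}) follows from Eqs.~(\ref{family}) and (\ref{Bbound}) with the single choice
\begin{equation}\label{Deltac}
 \Delta_c=(1+r/q)^{1-q},
\end{equation}
which involves only densities between $n$ and $n\Delta_c$.

\subsection{Realizing an expansion history}\label{sec:converse}

We now show that Eq.~(\ref{history}) is the only restriction, apart from the borderline case of equality. Fix $c$, $P_0$,
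$h$ and $s_*$. Let $\rho(a)$ be a smooth function on $[a_*,a_1]$, let $P(a)$ be given by Eq.~(\ref{continuity}), and let
$H(a)>0$ be given by the Friedmann equation, including any separately conserved components. Suppose that $\mathcal A>0$,
$\mathcal B>0$ and $\mathcal M_c>h(s_*)$ on this interval.

We take two internal variables $\xi=(\chi,\eta)\in\mathbb R^2$ and the equation of state
\begin{equation}\label{universal}
 x=h(s)\,(1+\eta^2)\,g(y),\qquad y=ve^{-\chi},\qquad g(y)=(1-q)\,y^{-c^2}+q\,y ,
\end{equation}
which does not depend on the history. The function $g$ is strictly convex, with minimum $g(1)=1$. Thus (i) holds, and the
unique equilibrium is $\eta=0$, $\chi=\ln v$. The identities $g-yg'=y^{-c^2}$, $g+yg'/c^2=y$ and $y^2g''=c^2y^{-c^2}$ give
\begin{equation}\label{ABuniv}
 v\mathcal A=h(1+\eta^2)\,y^{-c^2},\qquad v\mathcal B=h(1+\eta^2)\,y,\qquad \mathcal M_c=h(1+\eta^2),\qquad c_\infty=c .
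\end{equation}
In particular (iii) holds.

Choose a smooth $s(a)$ with $s(a_*)=s_*$, $ds/da>0$ and $h(s(a))<\mathcal M_c(a)$, and set
\begin{equation}
 \chi(a)=\ln v-(1-q)\ln\frac{\mathcal B}{\mathcal A},\qquad \eta(a)=\sqrt{\frac{\mathcal M_c}{h(s)}-1}>0 .
\end{equation}
By Eq.~(\ref{ABuniv}), this smooth path of states has the prescribed $\mathcal A$ and $\mathcal B$, and hence the
prescribed $\rho$ and $P$. Equation (\ref{continuity}) states that $\dot e=-P\dot v$ along it. The vectors $p=e_\xi$ and
$j=-\dot\xi$ therefore satisfy $p\cdot j=T\dot s>0$. For any constant $\Gamma>0$, define
\begin{equation}
 K=\frac{j\,j^{\mathsf T}}{p\cdot j}+\Gamma\Big(\mathbf 1-\frac{p\,p^{\mathsf T}}{|p|^2}\Big).
\end{equation}
This matrix is symmetric and $Kp=j$. It is positive definite, because both terms are non-negative, the second vanishes only
along $p$, and the first does not vanish there. Since $v$ grows along the path, $K$ is a smooth function of $v$, which we
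extend to all $v>0$ keeping it symmetric and positive definite. The rates
\begin{equation}\label{onsager}
 W=-K(v)\,e_\xi
\end{equation}
satisfy (ii) in every state, and the chosen path solves $\dot\xi=W$. The principal part of Eqs.~(\ref{eom}) is that of a
perfect fluid with advected scalars and sound speed $c$, which is causal and symmetric hyperbolic \cite{Anile}.

\medskip\noindent\textbf{Result 4.} \emph{Every smooth history on $[a_*,a_1]$ with $\mathcal A,\mathcal B>0$ that satisfies
Eq.~(\ref{history}) strictly is an exact solution for a fluid obeying (i)--(iii), with Onsager symmetric rates and sound
speed $c$ in all states. Consequently, for given $P_0$ and $c$, the infimum of $\epsilon$ over all fluids that realize a
history with $\mathcal A,\mathcal B>0$ is}
\begin{equation}\label{epsmin}
 \epsilon_{\min}=1-\min_{a_*\le a\le a_1}\frac{\mathcal M_c(a)}{m}.
\end{equation}

\medskip
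For the last statement it is enough to take $h\propto e^{s}$, which attains every positive value. When $P_0=0$,
Eq.~(\ref{Bbound}) is an equality and Eq.~(\ref{main}) coincides with Eq.~(\ref{history}). Hence Result 3 cannot be
improved for any $c$. The case of an exact equilibrium at $t_*$ is saturated by the solution given in the Appendix.

\subsection{The DESI background}

As an illustration we take the best fit used in \cite{KouLewis}. It has $w=w_0+w_a(1-a)$ with $w_0=-0.75$ and $w_a=-0.83$,
and corresponds to $\Omega_{dm}\simeq0.268$ and $\Omega_{de}\simeq0.681$. At $a=1/2$,
\begin{equation}
 w=-1.165,\qquad \frac{\rho_{de}}{\rho_{dm}}=\frac{0.681}{0.268}\,2^{-4.74}e^{1.245}\simeq0.330,\qquad
 D\simeq0.0545,\qquad r\simeq0.407 .
\end{equation}
For $\epsilon=0$, Eq.~(\ref{main}) requires $q\ln(1+r/q)\ge-\ln(1-D)\simeq0.0560$. At $q=0.017$ the left hand side is only
$0.0547$, and $\Delta_c<25$. Thus a fluid that starts in equilibrium must have
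\begin{equation}
 c_\infty>0.13
\end{equation}
somewhere between the background density and $25$ times this density. For a cold fluid with $c^2\le10^{-6}$, the last term
of Eq.~(\ref{simple}) is at most $1.3\times10^{-5}$, and one needs $\epsilon>0.054$. These numbers refer to one best fit
and are not confidence limits.

\section{Departures from homogeneity}\label{sec:inhom}

The stiffness required by Result 3 might appear only in compressed states, away from the background. We now give
restrictions that apply to the motions the fluid actually performs.

\subsection{Compression and collapse}

Let an element follow the background up to some epoch, and then be compressed from $v$ to $v/\Delta$ at any rate. Let
$\bar P$ be its pressure averaged over the volume change. Its final energy is $e+\bar Pv(1-1/\Delta)$, and by (i), (ii) and
$P_0\le0$ this is at least $(1-\epsilon)m$. Therefore
\begin{equation}
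 (\bar P-P)\Big(1-\frac1\Delta\Big)\ge(D-\epsilon)\,\rho_{dm}+\frac{P}{\Delta}.
\end{equation}
For $\epsilon=0$, $\rho_{de}>0$ and $w<-1$, the right hand side is positive when $\Delta>w/(1+w)$. The pressure must
respond before this compression is exceeded, which in the example above is a factor of about $7$.

Next, consider any world line that starts in equilibrium. Integrating $\dot x=-\pi\dot v$ by parts gives
$0\le x-h(s_*)=-\pi v+\int v\,d\pi$. If the pressure has never increased and $\pi(t)<0$, this becomes
\begin{equation}\label{nocollapse}
 v(t)\ge\frac{1}{|\pi(t)|}\int_{t_*}^{t}v\,|\dot\pi|\,dt' .
\end{equation}
The volume cannot fall below a weighted average of its past values, and so it cannot shrink to zero in a finite time.
Suppose that a null sound speed is imposed by making $P$ the same function of proper time on all world lines. On the
background $\dot E=v\dot P$ and $E=m(1-D)$, so that $P$ decreases as long as $D$ grows. For the DESI fits $D$ peaks at
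$z\simeq0.8$ \cite{Sapone}. By Eq.~(\ref{nocollapse}), such a fluid cannot complete a spherical collapse before that epoch
if it starts in equilibrium.

\subsection{Cosmological perturbations}

Let the dark fluid be the only source in a flat, expanding FRW universe, and let it be in equilibrium at $t_*$. Since
$E>0$, we may label the states by $\rho$ and $\psi=(s,\xi)$. Then $P=P(\rho,\psi)$ with $P_\rho=c_\infty^2$, and
$\dot\psi=F(\rho,\psi)$ with $F=0$ in equilibrium.

In the comoving gauge, let $\phi$ be the lapse perturbation and $a^2(1-2\mathcal R)\delta_{ij}$ the spatial metric, and let
$\Phi$ be the Bardeen potential. Without anisotropic stress, the standard linear equations \cite{Bardeen,Garriga} are
\begin{equation}
 k^2\Phi=-4\pi Ga^2\delta\rho,\qquad \frac{d}{dt}\Big(\frac{a\Phi}{H}\Big)=4\pi G\alpha\mathcal R,\qquad
 \dot{\mathcal R}=-H\phi,\qquad \phi=-\frac{\delta P}{\rho+P},
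\end{equation}
where $\alpha\equiv a(\rho+P)/H^2=E/(aH)^2$. We also have $\delta P=c_\infty^2\delta\rho+P_\psi\cdot\delta\psi$ and
$\delta\dot\psi=F_\rho\delta\rho+F_\psi\delta\psi+\phi F$. In terms of $X=a^3\delta\rho/H$ the system takes the form
\begin{equation}\label{linear}
 \dot X=-k^2\alpha\mathcal R,\qquad \dot{\mathcal R}=\frac{c_\infty^2}{a^2\alpha}X+b\cdot\delta\psi,\qquad
 \delta\dot\psi=BX+C\,\delta\psi,
\end{equation}
where $b$, $B$ and $C$ depend on time but not on $k$. We define the transfer function $\mathcal T(k,t)=X$ by the adiabatic
data $X=1$, $\mathcal R=0$, $\delta\psi=0$ at $t_*$. It is an even entire function of $k$, real on the real axis.

Its behavior at small $k$ is fixed by the background alone. At $k=0$, consider the time shift $\delta\rho=\dot\rho\,\sigma$,
$\delta\psi=F\sigma$, with $\sigma=-1/(3E)$. It gives $X=1$ and $\delta P=\dot P\sigma$, and therefore
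$\phi=-\sigma\dot E/E=\dot\sigma$. Since $\dot F=F_\rho\dot\rho+F_\psi F$, the equation for $\delta\psi$ is satisfied. The
initial data are also satisfied, because $F(t_*)=0$. Hence
\begin{equation}\label{ell}
 \mathcal T=1-\ell(t)\,k^2+O(k^4),\qquad \ell=\int_{t_*}^t\alpha\mathcal R_0\,dt',\qquad
 \mathcal R_0=\frac13\int_{t_*}^tH\,\frac{d}{dt'}\Big(\frac1E\Big)dt' .
\end{equation}

Its growth at large complex $k$ is controlled by the sound horizon
\begin{equation}
 R(t)=\int_{t_*}^t\frac{c_\infty}{a}\,dt',
\end{equation}
evaluated on the background. For $\nu>0$, put $\gamma=(c_\infty^2+\nu^2)^{1/2}/a$, $Z=|k|\alpha\mathcal R/\gamma$ and
$Y=\nu|k|\,\delta\psi$. Equations (\ref{linear}) give
\begin{equation}
 |\dot X|\le|k|\gamma|Z|,\qquad |\dot Z|\le|k|\gamma|X|+C_\nu\big(|Z|+|Y|\big),\qquad
 |\dot Y|\le\nu|k||B||X|+C_\nu|Y| ,
\end{equation}
where the constant $C_\nu$ does not depend on $k$. Gronwall's inequality for $\max(|X|,|Z|,|Y|)$ yields
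\begin{equation}
 |\mathcal T(k,t)|\le\exp\Big[\,|k|\int_{t_*}^t\big(\gamma+\nu|B|\big)dt'+2C_\nu(t-t_*)\Big].
\end{equation}
As $\nu$ is arbitrarily small, $\mathcal T$ has exponential type at most $R$.

Bernstein's inequality \cite{Boas} states that, if an entire function has exponential type at most $R$ and modulus at most
$M$ on the real axis, its derivative has the same type and modulus at most $RM$ there. Suppose that $\mathcal T$ is bounded
for real $k$, and let $\mathrm{osc}\,\mathcal T$ be its supremum minus its infimum. Applying the inequality twice to
$\mathcal T$ minus the midpoint of its range, we get $2|\ell|\le R^2\,\mathrm{osc}\,\mathcal T/2$.

It remains to relate $\ell$ to the deficit. We have $1/E-1/m=D/E$ and $D(t_*)=0$. Since $\dot H<0$, an integration by parts
in Eq.~(\ref{ell}) shows that $\mathcal R_0\ge HD/(3E)$ as long as $D$ has been non-negative. Then
$\alpha\mathcal R_0\ge D/(3a^2H)$.

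\medskip\noindent\textbf{Result 5.} \emph{If the fluid starts in equilibrium and $\mathcal T(k,t)$ is bounded for real $k$,
then $R^2\,\mathrm{osc}\,\mathcal T\ge4|\ell|$. If $D\ge0$ between $t_*$ and $t$, then}
\begin{equation}\label{horizon}
 R^2\,\mathrm{osc}\,\mathcal T\ge\frac43\int_{a_*}^{a}\frac{D}{(a'H)^2}\,\frac{da'}{a'} .
\end{equation}

\medskip
The first inequality becomes an equality for a sound wave in flat space, $\mathcal T=\cos kR$. If $c_\infty=0$ on the
background and $\mathcal T$ is bounded at each time, then $\ell=0$. By Eq.~(\ref{ell}), $E$ and $P$ are then constant and
the expansion is exactly that of $\Lambda$CDM. For a fixed phantom history, $\mathrm{osc}\,\mathcal T$ diverges at least
as $R^{-2}$ when the sound horizon shrinks. We stress that $\mathcal T$ is normalized to the decaying mode
$\delta\rho\propto H/a^3$. A large finite value may reflect its mixing with the growing mode, and so
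Eq.~(\ref{horizon}) is not by itself a constraint from the observed power spectrum.

\section{Final outlooks and perspectives}\label{sec:final}

We have replaced the free bulk pressure of \cite{ACKL} by the exact range that thermodynamics and causality allow. Under
hypotheses (i)--(iii), the whole dark sector cannot be phantom. If its entropy is concave, a fluid that starts in
equilibrium does not depart from $\Lambda$CDM. Without concavity an apparent phantom dark energy is possible, and
Eq.~(\ref{epsmin}) gives the least stored energy that it needs for each value of the sound speed. These statements do not
depend on the number of internal variables or on their kinetics.

A confirmed phantom crossing of the size suggested by DESI would then leave two options for a unified fluid of this class.
Either it is cold and has carried several per cent of its rest energy as available work since early times, or it reaches
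sound speeds of order a tenth of the speed of light at moderate overdensities.

Our analysis has limits. Shear stresses and heat flow were not included, and Result 5 neglects baryons and radiation. The
fluids of Sec.~\ref{sec:converse} prove that the bound is optimal, but their rates are fitted to the history, and we have
not shown that they form the observed structures. Turning Eqs.~(\ref{nocollapse}) and (\ref{horizon}) into observational
limits is the natural next step.

\appendix*

\section{Exact solutions in a M\"uller-Israel-Stewart theory}

Consider the fluid (\ref{universal}) without the variable $\eta$, that is, $x=h(s)g(ve^{-\chi})$. By Eq.~(\ref{ABuniv}) it
has $h(s)=\mathcal M_c$. Its states are all the triples $(n,\rho,\pi)$ with $\mathcal A,\mathcal B>0$ and $\mathcal M_c$ in
the range of $h$, so that Result 1 is saturated. Let it obey the truncated MIS equation
\begin{equation}\label{MIS}
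 \tau\dot\pi+\pi=-\zeta\Theta,\qquad \zeta=c^2\tau\,(\rho+P_0+\pi),
\end{equation}
where $\Theta=\nabla_\mu u^\mu$ and $\tau$ is any smooth positive function of the state. A ratio $\zeta/\tau$ that is linear
in $\pi$ was also used in \cite{Gavassino}, for polytropes. From $\dot\rho=-\mathcal A\Theta$ we find
\begin{equation}
 \dot{\mathcal A}=-(1+c^2)\mathcal A\,\Theta-\frac{\pi}{\tau},\qquad \dot{\mathcal B}=\frac{\pi}{c^2\tau}.
\end{equation}
Using $\dot v=v\Theta$, $\mathcal A-\mathcal B=\pi/q$ and $\chi=\ln v-(1-q)\ln(\mathcal B/\mathcal A)$, it follows that
\begin{equation}
 \dot\chi=-(1-q)\,\frac{\pi}{\tau}\Big(\frac{1}{\mathcal A}+\frac{1}{c^2\mathcal B}\Big),\qquad
 \frac{\dot{\mathcal M}_c}{\mathcal M_c}=\frac{\pi^2}{\zeta\,\mathcal B}\ge0 .
\end{equation}
The expansion scalar has dropped out. Thus Eq.~(\ref{MIS}) is of the form (\ref{eom}) and obeys (i)--(iii) exactly.

In the limit $1/\tau=0$, which is allowed by (ii), $s$ and $\chi$ are constant. The FRW solution that starts in equilibrium
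at $a_*$ is then
\begin{equation}
 \rho=-P_0+\frac{m}{a^3}\Big[(1-q)\Big(\frac{a_*}{a}\Big)^{3c^2}+q\Big(\frac{a}{a_*}\Big)^{3}\Big],\qquad
 D=1-\Big(\frac{a_*}{a}\Big)^{3c^2}.
\end{equation}
For $P_0=0$ it has $r=q\big[(a/a_*)^{3(1+c^2)}-1\big]$, which takes every positive value. Equation (\ref{main}) then holds
with equality and $\epsilon=0$ at all times. Solutions with large finite $\tau$ approach this one on any finite interval.

\begin{thebibliography}{99}

\bibitem{Kunz} M.~Kunz, Phys. Rev. D \textbf{80}, 123001 (2009).
\bibitem{HuEisenstein} W.~Hu and D.~J.~Eisenstein, Phys. Rev. D \textbf{59}, 083509 (1999).
\bibitem{AvilesCervantes} A.~Aviles and J.~L.~Cervantes-Cota, Phys. Rev. D \textbf{84}, 083515 (2011).
\bibitem{LuongoQuevedo} O.~Luongo and H.~Quevedo, Int. J. Mod. Phys. D \textbf{23}, 1450012 (2014).
\bibitem{ACKL} A.~Aviles, N.~Cruz, J.~Klapp and O.~Luongo, \emph{Emerging the dark sector from thermodynamics of
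cosmological systems with constant pressure}, arXiv:1412.4185.
\bibitem{DESI} M.~Abdul Karim \emph{et al.} (DESI Collaboration), arXiv:2503.14738.
\bibitem{Das} S.~Das, P.~S.~Corasaniti and J.~Khoury, Phys. Rev. D \textbf{73}, 083509 (2006).
\bibitem{CaldwellLinder} R.~R.~Caldwell and E.~V.~Linder, \emph{Null impact of the null energy condition in current
cosmology}, arXiv:2511.07526.
\bibitem{Beltran} J.~Beltr\'an Jim\'enez, L.~J.~Garay, E.~Jensko and M.~P\'erez Garrote, \emph{An obstruction to cosmic
acceleration from shift-symmetric dark sector interactions}, arXiv:2611.05560.
\bibitem{KouLewis} R.~Kou and A.~Lewis, \emph{Unified dark fluid with null sound speed as an alternative to phantom dark
energy}, arXiv:2509.16155.
\bibitem{Sapone} D.~Sapone and E.~Arratia, \emph{Coupled dark energy and apparent phantom crossing: a
potential-independent lower bound}, arXiv:2611.12792.
\bibitem{Eckart} C.~Eckart, Phys. Rev. \textbf{58}, 919 (1940).
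\bibitem{Muller} I.~M\"uller, Z. Phys. \textbf{198}, 329 (1967).
\bibitem{IsraelStewart} W.~Israel and J.~M.~Stewart, Ann. Phys. \textbf{118}, 341 (1979).
\bibitem{BDN} F.~S.~Bemfica, M.~M.~Disconzi and J.~Noronha, Phys. Rev. Lett. \textbf{122}, 221602 (2019).
\bibitem{GAH} L.~Gavassino, M.~Antonelli and B.~Haskell, \emph{Bulk viscosity in relativistic fluids: from thermodynamics
to hydrodynamics}, arXiv:2003.04609.
\bibitem{GavassinoNoronha} L.~Gavassino and J.~Noronha, \emph{Relativistic bulk rheology: from neutron star mergers to
viscous cosmology}, arXiv:2305.04119.
\bibitem{Gavassino} L.~Gavassino, \emph{Extending Israel-Stewart theory: causal bulk viscosity at large gradients},
arXiv:2501.12543.
\bibitem{Piattella} O.~F.~Piattella, J.~C.~Fabris and W.~Zimdahl, \emph{Bulk viscous cosmology with causal transport
theory}, arXiv:1103.1328.
\bibitem{Pusz} W.~Pusz and S.~L.~Woronowicz, Commun. Math. Phys. \textbf{58}, 273 (1978).
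\bibitem{Rhoades} C.~E.~Rhoades and R.~Ruffini, Phys. Rev. Lett. \textbf{32}, 324 (1974).
\bibitem{Komoltsev} O.~Komoltsev and A.~Kurkela, Phys. Rev. Lett. \textbf{128}, 202701 (2022).
\bibitem{Heller} M.~P.~Heller, A.~Serantes, M.~Spali\'nski and B.~Withers, \emph{Rigorous bounds on transport from
causality}, arXiv:2212.07434.
\bibitem{Hui} L.~Hui, A.~Nicolis, A.~Podo and S.~Zhou, \emph{Microcausality without Lorentz invariance},
arXiv:2502.04215.
\bibitem{Rockafellar} R.~T.~Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970), Sec.~8.
\bibitem{Anile} A.~M.~Anile, \emph{Relativistic Fluids and Magneto-fluids} (Cambridge University Press, 1989).
\bibitem{Bardeen} J.~M.~Bardeen, Phys. Rev. D \textbf{22}, 1882 (1980).
\bibitem{Garriga} J.~Garriga and V.~F.~Mukhanov, Phys. Lett. B \textbf{458}, 219 (1999).
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions} (Academic Press, 1954), Ch.~11.

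\end{thebibliography}

\end{document}
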